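\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\MMI}{\textsc{MMI}}
\newcommand{\DBF}{\textsc{DBF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\R}{\mathbb{R}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}
\title{Intersecting a Matroid with a Matchoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{Matroid--Matchoid Intersection (\MMI)} we are given an edge-weighted graph, a matroid on its edge set and, for each vertex, a matroid on the edges at that vertex. We look for a heaviest edge set that is independent in all these matroids. Special cases are matchings and $b$-matchings under a matroid constraint, properly colored forests and degree-bounded forests. On bipartite graphs, \MMI{} is $3$-matroid intersection, and its standard LP relaxation has integrality gap $2$ by a theorem of Linhares, Olver, Swamy and Zenklusen. We prove that the gap is exactly $2$ on arbitrary graphs, and give a deterministic polynomial-time rounding algorithm with this guarantee. In particular, maximum-weight properly colored forests can be approximated within a factor $2$. The algorithm splits the vertex matroids along the tight sets of an LP solution, discards pieces that are almost free, and adds a single constraint whenever the discarded pieces close an odd cycle. For degree-bounded forests, we show that the integrality gap of the same relaxation is exactly $3/2$.
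\end{abstract}

\section{Introduction}

Many selection problems on graphs combine one global requirement, such as acyclicity, with a local requirement at every vertex. In this paper, all requirements are matroids, given by independence oracles. For a matroid $M$, we write $E(M)$ for its ground set, $r_M$ for its rank function, and
\[
P(M) := \{x \in \R_{\ge 0}^{E(M)} : x(S) \le r_M(S) \text{ for all } S \subseteq E(M)\}
\]
for its matroid polytope, where $x(S) := \sum_{e \in S} x_e$. Graphs may have parallel edges but no loops, and $\delta(v)$ is the set of edges at a vertex $v$.
\medskip

\noindent\textbf{Global and local matroid constraints.} A family of matroids $M_v$ on the sets $\delta(v)$ is called a \emph{matchoid}. If every $M_v$ is uniform, its feasible sets are the $b$-matchings of the graph. Adding one global matroid gives our problem.
\medskip

\noindent\textsc{Matroid--Matchoid Intersection (MMI)}
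\begin{description}
\item[Input:] Graph $G=(V,E)$, matroid $M_0$ on $E$, matroid $M_v$ on $\delta(v)$ for each $v \in V$, and weights $w \in \mathbb{Z}_{\ge 0}^E$.
\item[Goal:] Find $F \subseteq E$ of maximum weight $w(F)$ such that $F$ is independent in $M_0$ and $F \cap \delta(v)$ is independent in $M_v$ for all $v \in V$.
\end{description}

Equivalently, each element of $M_0$ takes part in at most two further matroids, since missing endpoints can be supplied by new vertices with free matroids. The \emph{standard LP relaxation} is
\begin{equation}\label{eq:lp}
\max\{w^\intercal x : x \in P(M_0),\ x|_{\delta(v)} \in P(M_v) \text{ for all } v \in V\}.
\end{equation}
We denote its value by $\OPT_{\LP}$ and the integer optimum by $\OPT$. The \emph{integrality gap} on a class of instances is the supremum of $\OPT_{\LP}/\OPT$.
\medskip

\noindent\textbf{The role of bipartiteness.} If $G$ is bipartite, we can take the direct sum of the vertex matroids on each side, and \MMI{} becomes weighted $3$-matroid intersection. In this case the integrality gap of \eqref{eq:lp} is $2$~\cite{LOSZ}. Odd cycles are a second source of loss: for plain matchings they raise the gap from $1$ to $3/2$. The question we settle is whether odd cycles also raise the gap in the presence of an arbitrary matroid $M_0$. They do not.

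\subsection{Related Work}

\noindent\textbf{Matroid intersection and matroid parity.} Lee, Sviridenko and Vondr\'ak~\cite{LSV10} gave a $(k-1+\varepsilon)$-approximation for weighted $k$-matroid intersection by local search. Closest to our work is the LP-relative $2$-approximation for $k=3$ of Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ}. Their \emph{iterative refinement} finds a heavy independent set of one matroid that violates the other two mildly, and then splits it into two feasible sets. The last step needs bipartiteness.

On general graphs, \MMI{} is a special case of matroid $3$-parity. This gives a factor $3/2+\varepsilon$ for unit weights~\cite{LSV13} and $4\ln 2+\varepsilon \approx 2.773$ for general weights~\cite{FW}. Thiery, Traub and Widmer~\cite{TTW} point out this difference between the bipartite and the general case. \MMI{} is also a $3$-matchoid problem. We recall a 2026 preprint of Cong and Zhao bounding the integrality gap of weighted $k$-matchoids by $k-1+1/k$, which gives $7/3$ here. We quote that result from memory and do not use it.
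\medskip

\noindent\textbf{Hypergraph matching.} If $M_0$ is a partition matroid and all $M_v$ are uniform, \MMI{} is a $b$-matching problem in a hypergraph of rank $3$. For weighted matchings in rank $k$, the integrality gap is at most $k-1+1/k$, and at most $k-1$ in $k$-partite hypergraphs~\cite{FKS,CL}. Parekh and Pritchard~\cite{PP} extended the first bound to $b$-matchings, and obtained $k-1$ whenever some vertex set meets every hyperedge exactly once. Our main theorem is a common generalization of their result for $k=3$ and that of~\cite{LOSZ}.
\medskip

\noindent\textbf{Constrained forests.} A forest in an edge-colored graph is \emph{properly colored} if its adjacent edges have different colors. Bai, B\'erczi, Cs\'aji and Schwarcz~\cite{BBCS} studied approximation algorithms for finding a largest such forest. Bai, B\'erczi and Siemelink~\cite{BBS} generalized this to the \emph{degree-bounded matroid independent set} problem, in which each element of a matroid occurs in at most $\Delta$ additional cardinality constraints. They reduced it to matroid $(\Delta+1)$-parity. The case $\Delta=2$ contains properly colored forests, and is \MMI{} with uniform vertex matroids.

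In the \emph{degree-bounded forest} problem (\DBF), $M_0$ is the graphic matroid of $G$ itself and $M_v$ is uniform of rank $b_v$. An $8/5$-approximation is given in~\cite{TTW}, along with an upper bound on the integrality gap of \eqref{eq:lp} strengthened by blossom inequalities.
\medskip

\noindent\textbf{Iterative relaxation.} Singh and Lau~\cite{SL} round degree-bounded spanning trees by dropping constraints that can no longer be violated by much. Kir\'aly, Lau and Singh~\cite{KLS} extended this to matroids. Our counting arguments follow the scheme of Bansal, Khandekar and Nagarajan~\cite{BKN}, also used in~\cite{KLS,LOSZ}: an element $e$ pays $x_e$ for the global constraints and $1-x_e$ for the local ones.

\subsection{Our Results}

Our main result is a $2$-approximation for \MMI{} relative to \eqref{eq:lp} (Theorem~\ref{thm:main}), which determines the integrality gap (Theorem~\ref{thm:gap}). It applies to weighted properly colored forests and to degree-bounded matroid independent sets with $\Delta=2$ (Corollary~\ref{cor:pcf}). It also has a version for minimum-cost bases (Corollary~\ref{cor:base}).

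We start from the refinement procedure of~\cite{LOSZ}. Each constraint dropped by that procedure leaves at most one circuit, whose elements must not all end up in the same one of the two output sets. The only obstruction to arranging this is an odd cycle of circuits of size two. The new step is to forbid such a cycle by one linear inequality at the moment it closes. The current LP solution satisfies this inequality. Moreover, the elements of the cycle no longer occur in any other local constraint, so they can pay for it in the counting argument.

For \DBF{}, we show that the integrality gap of \eqref{eq:lp} is exactly $3/2$ (Theorems~\ref{thm:dbf} and~\ref{thm:dbfgap}). Here the point is that constraints with $b_v=1$ never have to be dropped.

Our tightness statements concern the relaxation \eqref{eq:lp} and do not exclude better ratios by other methods. For properly colored forests alone, we only locate the gap in $[3/2,2]$. We do not treat $\Delta \ge 3$.

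\section{A $2$-approximation Algorithm}

This section is devoted to the following two theorems.

\begin{theorem}\label{thm:main}
Given an instance of \MMI, one can compute in deterministic polynomial time two disjoint feasible sets $F_1,F_2$ such that $F_1 \cup F_2$ is independent in $M_0$ and $w(F_1)+w(F_2) \ge \OPT_{\LP}$. In particular, one of them has weight at least $\OPT_{\LP}/2$.
\end{theorem}

\begin{theorem}\label{thm:gap}
On instances of \MMI, the relaxation \eqref{eq:lp} has integrality gap exactly $2$.
\end{theorem}

For $x \in P(M)$, a set $S$ is \emph{tight} if $x(S)=r_M(S)$. We write $M|S$ for the restriction of $M$ to $S$, $M/S$ for the contraction of $S$, and $\chi^S$ for the incidence vector of $S$. The \emph{deficit} of $S$ with respect to $x$ is
\[
d(S) := \sum_{e \in S}(1-x_e) = |S|-x(S).
\]

\subsection{Description of the Algorithm}

The algorithm maintains a partition of $E$ into \emph{accepted} edges $R$, \emph{undecided} edges $U$ and \emph{rejected} edges $Z$. Each vertex owns a collection of \emph{pieces}, which are matroids on subsets of $U$, and a collection of \emph{marked sets}, which are subsets of $E$. Initially $U=E$, the only piece of $v$ is $M_v$, and nothing is marked. Pieces with an empty ground set are always discarded. Marked sets never change once they are created.

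The \emph{pair graph} $H$ has node set $E$ and one edge $\{e,f\}$ for every marked set $\{e,f\}$ of size two. We identify a cycle of $H$ with its node set $D \subseteq E$. The \emph{current LP} maximizes $w^\intercal x$ over all $x \in \R^E$ that equal $1$ on $R$, equal $0$ on $Z$, and satisfy
\begin{align}
x|_U &\in P\big((M_0/R)|U\big), \label{eq:global}\\
x|_{E(N)} &\in P(N) &&\text{for every piece } N, \label{eq:piece}\\
x(D) &\le |D|-1 &&\text{for every odd cycle } D \text{ of } H. \label{eq:cycle}
\end{align}
At the start, this is \eqref{eq:lp}.

In the first phase, as long as $U \ne \emptyset$, we compute an optimal extreme point $x$ of the current LP and apply the first applicable rule below, once.
\begin{enumerate}
\item \emph{Fix.} If $x_e=0$ for some $e \in U$, move $e$ to $Z$ and delete it from the pieces containing it. Otherwise, if $x_e=1$ for some $e \in U$, move $e$ to $R$ and contract it in the pieces containing it.
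\item \emph{Split.} If a piece $N$ has a tight set $S$ with $\emptyset \ne S \subsetneq E(N)$, replace $N$ by the pieces $N|S$ and $N/S$, owned by the same vertex.
\item \emph{Release.} If a piece $N$ has $d(E(N))<2$, discard it. If $N$ has a circuit, make that circuit a marked set of the owner of $N$.
\end{enumerate}
In the third rule, $r_N(E(N)) \ge x(E(N)) > |E(N)|-2$. Thus $N$ has nullity at most one, and so it has at most one circuit.

In the second phase, we partition $R$ into two sets $F_1,F_2$, neither of which contains a marked set, and return them.

\subsection{Analysis}

We first record the invariants of the first phase. We then show that one of the rules always applies, and that the second phase can be carried out.

\begin{observation}\label{obs:inv}
The following hold after every iteration, and (b) and (c) also hold initially.
\begin{enumerate}
\item[(a)] $R$ is independent in $M_0$, and the point $x$ computed in the iteration is feasible for the new current LP.
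\item[(b)] For each vertex $v$, the ground sets of its pieces and its marked sets are pairwise disjoint subsets of $\delta(v)$. Every marked set has at least two elements.
\item[(c)] Let $v \in V$ and $F \subseteq R \cup U$. If $F \cap E(N)$ is independent in $N$ for every piece $N$ of $v$, and $F$ contains no marked set of $v$, then $F \cap \delta(v)$ is independent in $M_v$.
\end{enumerate}
\end{observation}

\begin{proof}
We use two facts about a matroid $M$ and a set $S \subseteq E(M)$.
\begin{enumerate}
\item[(i)] If $x \in P(M)$ and $S$ is tight, then the restrictions of $x$ lie in $P(M|S)$ and $P(M/S)$. Indeed, for $T \subseteq E(M) \setminus S$ we have $x(T) = x(T \cup S)-x(S) \le r_M(T \cup S)-r_M(S)$.
\item[(ii)] The union of an independent set of $M|S$ and an independent set of $M/S$ is independent in $M$.
\end{enumerate}
Initially, (b) and (c) are immediate. Rejecting an edge with $x_e=0$ preserves all three statements. If $x_e=1$, then $\{e\}$ is independent and tight in every matroid of the current LP that contains $e$. Hence accepting $e$ preserves (a) by (i), and (c) by (ii). The same two facts cover a split. Neither step affects (b).

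Now suppose that $N$ is released. Since the first rule does not apply, $x$ is positive on $U$, so $N$ has no loops. Thus its circuit, if there is one, has at least two elements, and (b) is preserved. A subset of $E(N)$ that does not contain this circuit is independent in $N$, so (c) is preserved. A new constraint \eqref{eq:cycle} can appear only if the circuit is a pair $\{e,f\}$ lying on the new cycle $D$. In that case $x_e+x_f \le r_N(\{e,f\})=1$, and therefore $x(D) \le 1+(|D|-2)$. This proves (a). \qed
\end{proof}

An edge of $G$ has two endpoints. By (b), it lies in at most two sets in total among the marked sets and the ground sets of pieces. This has the following consequence, which we refer to as $(\star)$.
\begin{quote}
The graph $H$ has maximum degree at most two, its cycles are pairwise disjoint, and no element of a cycle belongs to a piece.
\end{quote}

We need the standard uncrossing lemma for matroid polytopes. A proof is included in Appendix~\ref{app}.

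\begin{lemma}\label{lem:chain}
Let $x \in P(M)$ be positive in every coordinate. There is a chain of tight sets $\emptyset=S_0 \subsetneq S_1 \subsetneq \dots \subsetneq S_t$ such that $\chi^{S_1},\dots,\chi^{S_t}$ span the incidence vectors of all tight sets. It satisfies $t \le x(E(M))$, with equality only if $S_t=E(M)$.
\end{lemma}

The next lemma is the central step.

\begin{lemma}\label{lem:progress}
If $U \ne \emptyset$, then one of the three rules applies.
\end{lemma}

\begin{proof}
Suppose not. Then $0<x_e<1$ for all $e \in U$, the only nonempty set that can be tight in a piece $N$ is $E(N)$, and $d(E(N)) \ge 2$ for every piece.

Let $S_1,\dots,S_t$ be the chain given by Lemma~\ref{lem:chain} for \eqref{eq:global}. Let $\mathcal N$ be the set of pieces whose ground set is tight. Let $\mathcal D$ be the set of odd cycles of $H$ that meet $U$ and satisfy \eqref{eq:cycle} with equality. Since $x$ is an extreme point and no nonnegativity constraint is tight on $U$, the vectors
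\begin{equation}\label{eq:vectors}
\chi^{S_i}\ (1 \le i \le t),\qquad \chi^{E(N)}\ (N \in \mathcal N),\qquad \chi^{D \cap U}\ (D \in \mathcal D)
\end{equation}
span $\R^U$.

Every $D \in \mathcal D$ has $d(D)=1$. A rejected edge contributes $1$ to the deficit and an undecided edge contributes a positive amount, so $D$ contains no rejected edge. Accepted edges contribute $0$. Hence $d(D \cap U)=1$. Define
\[
a := \frac12\sum_{N \in \mathcal N}\chi^{E(N)}+\sum_{D \in \mathcal D}\chi^{D \cap U} \in \R^U.
\]
By $(\star)$, an edge lies either on no cycle and in at most two pieces, or on one cycle and in no piece. Thus $a_e \le 1$ for all $e \in U$, and
\[
|\mathcal N|+|\mathcal D| \le \frac12\sum_{N \in \mathcal N} d(E(N))+\sum_{D \in \mathcal D} d(D \cap U) = \sum_{e \in U} a_e(1-x_e) \le d(U).
\]
Adding $t \le x(U)$, we obtain
\[
|U| \le t+|\mathcal N|+|\mathcal D| \le x(U)+d(U) = |U|.
\]
So equality holds throughout. In particular, the list \eqref{eq:vectors} has exactly $|U|$ vectors, which must be linearly independent. From $t=x(U)>0$ we get $t \ge 1$ and $S_t=U$. Since $1-x_e>0$ on $U$, we also get $a_e=1$ for all $e \in U$. But then $\chi^{S_t}=a$ is a linear dependence among the vectors \eqref{eq:vectors}, a contradiction. \qed
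\end{proof}

The second phase rests on a classical fact about Euler tours, see~\cite[Lemma~6.1.1]{BM}. Its proof is also recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:euler}
If no component of a graph is an odd cycle, then one can color its edges with two colors in polynomial time so that both colors appear at every vertex of degree at least two.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
The nonnegative integer $|U|+\sum_N (2|E(N)|-1)$, where the sum runs over all pieces, is initially at most $5|E|$ and decreases with every rule. By Lemma~\ref{lem:progress}, the first phase therefore ends with $U=\emptyset$ after at most $5|E|$ iterations.

Each iteration takes polynomial time. By $(\star)$, there are at most $|E|$ constraints \eqref{eq:cycle}. Constraints \eqref{eq:global} and \eqref{eq:piece} can be separated by submodular function minimization, so an optimal extreme point can be found with the ellipsoid method~\cite{GLS}. To test the second rule on a piece $N$, we minimize $r_N(S)-x(S)$ subject to $e \in S$ and $f \notin S$, for all distinct $e,f \in E(N)$.

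By Observation~\ref{obs:inv}(a), the value of the current LP never decreases. At the end, its only feasible point is $\chi^R$. Thus $w(R) \ge \OPT_{\LP}$, the set $R$ is independent in $M_0$, and by \eqref{eq:cycle} no odd cycle of $H$ is contained in $R$.

Define an auxiliary graph $K$ with one vertex for each marked set contained in $R$, and one edge for each $e \in R$. The edge $e$ is incident with those of these marked sets that contain $e$. There are at most two of them, and each missing end is a new vertex of degree one. The degree of a marked set in $K$ equals its size, which is at least two. If a component of $K$ were an odd cycle, all its vertices would be marked pairs, and its edges would form an odd cycle of $H$ inside $R$. Hence Lemma~\ref{lem:euler} applies to $K$.

Let $F_1,F_2$ be the two color classes. Neither contains a marked set. As no pieces remain, Observation~\ref{obs:inv}(c) shows that both satisfy all vertex constraints. Both are subsets of $R$, so they are independent in $M_0$. Finally, $w(F_1)+w(F_2)=w(R) \ge \OPT_{\LP}$. \qed
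\end{proof}

\begin{corollary}\label{cor:pcf}
The maximum-weight degree-bounded matroid independent set problem with $\Delta=2$ and the maximum-weight properly colored forest problem admit deterministic polynomial-time $2$-approximations relative to \eqref{eq:lp}.
\end{corollary}

\begin{proof}
For the first problem, create a vertex with a uniform matroid for each cardinality constraint. For the second, let $M_0$ be the graphic matroid of the input graph, and let $M_v$ be the partition matroid that allows one edge of each color at $v$. Now apply Theorem~\ref{thm:main}. \qed
\end{proof}

\begin{corollary}\label{cor:base}
Let $c \in \mathbb{Z}^E$, and suppose that some feasible point $y$ of \eqref{eq:lp} satisfies $y(E)=r_{M_0}(E)$. Then one can compute in polynomial time a base $B$ of $M_0$ with $c(B) \le c^\intercal y$, together with a partition of $B$ into two feasible sets.
\end{corollary}

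\begin{proof}
Run the algorithm with $w=-c$, adding the equation $x(E)=r_{M_0}(E)$ to the current LP. The analysis did not use the signs of the weights, and Observation~\ref{obs:inv} is unaffected. The equation gives $x(U)=r_{M_0}(E)-|R| \ge r_{M_0/R}(U)$, so $U$ is tight in \eqref{eq:global}. Its coefficient vector $\chi^U$ therefore lies in the span of the chain, and the proof of Lemma~\ref{lem:progress} is unchanged. The final set $R$ is independent and has size $r_{M_0}(E)$, so we can take $B=R$. \qed
\end{proof}

\subsection{Integrality Gap}

The matching lower bound is the truncated Fano plane, which is well known from hypergraph matching~\cite{Fur}.

\begin{proof}[of Theorem~\ref{thm:gap}]
Theorem~\ref{thm:main} gives the upper bound. Let $G$ be a cycle with edges $e_1,e_2,e_3,e_4$ in this order, all of weight $1$. Let every $M_v$ be uniform of rank one, and let $M_0$ allow one edge from $\{e_1,e_3\}$ and one from $\{e_2,e_4\}$. No two edges form a feasible set, so $\OPT=1$. The point with all coordinates $1/2$ is feasible for \eqref{eq:lp} and has value $2$. \qed
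\end{proof}

This graph is bipartite, so adding blossom inequalities does not reduce the gap. The same instance shows that two sets are needed in Corollary~\ref{cor:base}.

\section{A $\frac32$-approximation Algorithm for Degree-bounded Forests}

For \DBF{}, the relaxation \eqref{eq:lp} consists of the forest polytope of $G$ and the constraints $x(\delta(v)) \le b_v$. After deleting the vertices with $b_v=0$, we may assume that $b_v \ge 1$ for all $v$.

\begin{theorem}\label{thm:dbf}
Given an instance of \DBF, one can compute in polynomial time a feasible forest of weight at least $\frac23\OPT_{\LP}$.
\end{theorem}

\begin{theorem}\label{thm:dbfgap}
On instances of \DBF, the relaxation \eqref{eq:lp} has integrality gap exactly $3/2$.
\end{theorem}

As in~\cite{TTW}, we compute a forest that exceeds degree bounds by at most one and then prune it. Pruning may cost half of the weight at a vertex with $b_v=1$, so we keep those constraints exact. This is affordable because an edge at such a vertex cannot lie on a cycle, and hence needs no forest constraints.

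\paragraph{Description of the algorithm.} Let $L:=\{v \in V : b_v=1\}$. For $i \in \{0,1,2\}$, let $E_i$ be the set of edges with exactly $i$ ends in $L$, and let $M$ be the graphic matroid on $E_0$. We maintain a partition $E=R \cup U \cup Z$ as before, and write $U_i:=U \cap E_i$. We also maintain a set $W \subseteq V \setminus L$. Initially $U=E$ and $W=V \setminus L$. The current LP maximizes $w^\intercal x$ over all $x \in [0,1]^E$ that equal $1$ on $R$, equal $0$ on $Z$, and satisfy
\[
x|_{U_0} \in P\big((M/(R \cap E_0))|U_0\big), \qquad x(\delta(v)) \le b_v \quad \text{for all } v \in W \cup L.
\]
While $U_0 \cup U_1 \ne \emptyset$, compute an optimal extreme point $x$. If some $e \in U$ has $x_e \in \{0,1\}$, move it to $Z$ or $R$ accordingly. Otherwise, remove from $W$ a vertex $v$ with $d(\delta(v) \cap U)<2$.

When the loop ends, let $x^*$ be an optimal solution of the current LP and let $T:=R \cap (E_0 \cup E_1)$. Compute a heaviest set $F \subseteq T$ that obeys all degree bounds, and a heaviest matching $J$ in $\{e \in E_2 : x^*_e>0\}$. Return $F \cup J$.

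\begin{lemma}\label{lem:dbf}
If $U_0 \cup U_1 \ne \emptyset$ and $0<x_e<1$ for all $e \in U$, then some $v \in W$ has $d(\delta(v) \cap U)<2$.
\end{lemma}

\begin{proof}
Suppose not. Let $S_1,\dots,S_t \subseteq U_0$ be the chain of Lemma~\ref{lem:chain}. Let $W' \subseteq W$ and $L' \subseteq L$ consist of the vertices that meet $U$ and whose degree constraint is tight. As $x$ is an extreme point, the vectors $\chi^{S_i}$ and the vectors $\chi^{\delta(v) \cap U}$ for $v \in W' \cup L'$ span $\R^U$.

For $v \in L'$, the number $x(\delta(v) \cap U)$ is a positive integer, so $v$ meets at least two edges of $U$. Together with our assumption on $W$, this gives
\[
t \le x(U_0), \qquad |W'| \le d(U_0)+\tfrac12 d(U_1), \qquad |L'| \le \tfrac12|U_1|+|U_2|.
\]
Summing up, $|U| \le t+|W'|+|L'| \le |U|-\frac12 x(U_1)$. Hence $U_1=\emptyset$, all three bounds are equalities, and the spanning vectors are linearly independent. Now $U_0 \ne \emptyset$, so the first equality gives $t \ge 1$ and $S_t=U_0$. The second equality forces both ends of every edge of $U_0$ to lie in $W'$. Therefore $\chi^{S_t}=\frac12\sum_{v \in W'}\chi^{\delta(v) \cap U}$, a contradiction. \qed
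\end{proof}

\begin{proof}[of Theorem~\ref{thm:dbf}]
By Lemma~\ref{lem:dbf}, the loop ends after at most $|E|+|V|$ iterations. The initial LP is a relaxation of \eqref{eq:lp}, and every step keeps the current point feasible. Thus
\begin{equation}\label{eq:dbfvalue}
w(T)+\sum_{e \in E_2} w_e x^*_e = w^\intercal x^* \ge \OPT_{\LP}.
\end{equation}
When a vertex $v$ leaves $W$, we have
\[
|\delta(v) \cap (R \cup U)| = x(\delta(v))+d(\delta(v) \cap U) < b_v+2.
\]
So every $v \notin L$ has degree at most $b_v+1$ in $T$. Every vertex of $L$ has degree at most one in $T$, and $T \cap E_0$ is acyclic. Hence $T$ is a forest.

Since $\frac23(b_v+1) \le b_v$ for $b_v \ge 2$, the vector $\frac23\chi^T$ satisfies all degree constraints. The incidence matrix of a forest is totally unimodular, so $F$ can be found in polynomial time and $w(F) \ge \frac23 w(T)$.

Next, let $y:=\frac23 x^*|_{E_2}$. Then $y(\delta(v) \cap E_2) \le 2/3$ for all $v \in L$. For every odd set $S \subseteq L$ with $|S| \ge 3$, the edges inside $S$ have total $y$-value at most $|S|/3 \le (|S|-1)/2$. By Edmonds' theorem~\cite{Edm}, the nonnegativity, degree and odd-set inequalities describe the matching polytope. Thus $y$ is a convex combination of matchings in its support, and $w(J) \ge \frac23\sum_{e \in E_2} w_e x^*_e$.

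If $v \in L$ meets an edge of $T$, then $x^*$ vanishes on all other edges at $v$. Hence $J$ and $F$ are vertex-disjoint, and $F \cup J$ is a feasible forest. By \eqref{eq:dbfvalue}, its weight is at least $\frac23\OPT_{\LP}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dbfgap}]
Theorem~\ref{thm:dbf} gives the upper bound. On a triangle with unit weights and unit degree bounds, $\OPT=1$, while the point with all coordinates $1/2$ is feasible and has value $3/2$. \qed
\end{proof}

A monochromatic triangle gives the same lower bound for properly colored forests.

\appendix

\section{Proofs of the Two Standard Lemmas}\label{app}

\begin{proof}[of Lemma~\ref{lem:chain}]
If $S$ and $T$ are tight, then submodularity gives
\[
x(S \cup T)+x(S \cap T) = r_M(S)+r_M(T) \ge r_M(S \cup T)+r_M(S \cap T),
\]
so $S \cup T$ and $S \cap T$ are tight as well. Take an inclusion-wise maximal chain $\emptyset=S_0 \subsetneq \dots \subsetneq S_t$ of tight sets, and let $T$ be tight. Maximality gives $T \subseteq S_t$. For each $i \ge 1$, the tight set $S_{i-1} \cup (T \cap S_i)$ equals $S_{i-1}$ or $S_i$. Thus $T$ is a union of differences $S_i \setminus S_{i-1}$, and $\chi^T$ lies in the span of the chain. The values $x(S_i)$ are strictly increasing integers, so $t \le x(S_t) \le x(E(M))$. As $x$ is positive, equality forces $S_t=E(M)$. \qed
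\end{proof}

\begin{proof}[of Lemma~\ref{lem:euler}]
We treat each component separately. If it has vertices of odd degree, join all of them to a new vertex $z$, and color the edges alternately along an Euler tour starting at $z$. At every original vertex of original degree at least two, the tour passes at least once from one original edge to another, and these two edges get different colors.

If all degrees are even and some vertex has degree at least four, start the tour at that vertex. Every vertex, including the start, is then passed in the interior of the tour. In the remaining case, the component is an isolated vertex or an even cycle, and alternate coloring works. \qed
\end{proof}

\end{document}
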